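\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\Fol{\textrm{\upshape F\o l}}
\newcommand{\symdif}{\mathbin{\triangle}}
\newcommand\Nbb{\mathbb{N}}
\newcommand\Zbb{\mathbb{Z}}
\newcommand\Pbb{\mathbb{P}}

\title[A short proof of tower growth]
{A short proof of tower growth for the F\o lner function of
Thompson's group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{F\o lner function, tower function, Thompson's group,
spreadable sequence}

\subjclass[2020]{20F65, 43A07}


\begin{document}

\begin{abstract}
We give a short, self-contained proof of Moore's theorem that, for a
suitable constant $C$, every $C^{-n}$-F\o lner set in Thompson's group
$F$ has at least $\exp_n(0)$ elements. The proof uses only the orbit of
one point under two elements of $F$ and a comparison of the gaps
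between six integers.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the size of F\o lner sets in Thompson's group $F$.
Let $G$ be a group generated by a finite set $\Gamma$.
A finite set $A \subseteq G$ is called \emph{$\varepsilon$-F\o lner} when
\[
\sum_{\gamma \in \Gamma} |A\gamma \symdif A| < \varepsilon |A|.
\]
We write $\Fol_{G,\Gamma}(n)$ for the least size of a $1/n$-F\o lner
set, or $\infty$ if there is none. At a time when the amenability of
$F$ was undecided, Moore \cite{Moore} proved the following.

\begin{thm} \label{main}
Let $\Gamma$ be a finite symmetric generating set of $F$.
There is a $C > 1$ such that, for all $n \in \Nbb$, every
$C^{-n}$-F\o lner set $A \subseteq F$ satisfies $|A| \geq \exp_n(0)$.
Consequently, none of the functions $\exp_p$ eventually dominates
$\Fol_{F,\Gamma}$.
\end{thm}

Here $\exp_0(m) = m$ and $\exp_{p+1}(m) = 2^{\exp_p(m)}$.
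Moore's proof develops a theory of marginal sets for partial actions
and applies it to an operation on binary trees.
Theorem \ref{main} now also follows from the nonamenability of $F$,
which was recently proved by OpenAI \cite{OpenAI}; streamlined accounts
have been given by Kim and Lodha \cite{KimLodha} and by Juschenko
\cite{Juschenko}. Those proofs recursively color finite dyadic
configurations by vectors in a Hilbert space. They rest on the
existence, due to Benyamini and Sternfeld \cite{BS}, of a Lipschitz
self-map of the infinite dimensional unit ball without approximate
fixed points.

Our aim is to prove Theorem \ref{main} by finite counting alone.
The argument does not give nonamenability, but it needs no trees, means,
Hilbert spaces or lower bounds on word length, and it quotes no result
from the literature. A F\o lner set $A$ yields a random sequence of
integers between $0$ and $|A|$ which is likely to be strictly monotone
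and whose subsequences of a given length have nearly the same
distribution. Both properties survive when pairs of terms are replaced
by the logarithms of their differences. After $n$ repetitions the
sequence is still not identically zero, so $|A|$ exceeds a tower of
height $n$.

Several of the ingredients have appeared before. The plan of iterating
an operation which shrinks sizes logarithmically, at the cost of a
constant factor in the error, is Moore's, as is the dichotomy between
doubling and halving. Random increasing sequences of integers with
nearly indistinguishable subsequences were shown to need a range of
tower size by Jakobsen \cite{Jakobsen} and by Gravin, Sun and Tang
\cite{GST}, in work on guessing games. The idea of recursing on the
logarithms of the gaps comes from that line of work. Jakobsen's
induction loses a factorial factor in the error, which is more than
Theorem \ref{main} allows. Lemma \ref{step} is a variant of this step in
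which the loss is an absolute constant. The relation between the
generators of $F$ and the passage to subsequences is known in
probability theory; see K\"ostler, Krishnan and Wills \cite{KKW}.
What this note adds is the reduction of Theorem \ref{main} to such
sequences and the six-term argument which proves Lemma \ref{step}.

Section \ref{background} fixes notation. Section \ref{sequences} turns a
F\o lner set into a random sequence. Section \ref{operation} takes
logarithms and completes the proof.

\section{Notation and background} \label{background}

We regard $F$ as the group of increasing piecewise linear homeomorphisms
of $[0,1]$ with finitely many breakpoints, all dyadic rationals, and with
all slopes powers of $2$ (see \cite{CFP}). The product is
$fg = f \circ g$. The opposite convention, used in \cite{Moore}, gives an
isomorphic group and hence the same theorem. Define $a, b \in F$ by
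\[
a(t) =
\begin{cases}
2t & 0 \leq t \leq \frac14 \\
t + \frac14 & \frac14 \leq t \leq \frac12 \\
\frac{1+t}{2} & \frac12 \leq t \leq 1
\end{cases}
\qquad
b(t) =
\begin{cases}
t & 0 \leq t \leq \frac12 \\
\frac{1 + a(2t-1)}{2} & \frac12 \leq t \leq 1
\end{cases}
\]
and put $t_j = a^j(1/2)$ for $j \in \Zbb$. These points increase strictly
with $j$, and $t_1 = 3/4$. Since $b$ is the identity on $[0,t_0]$ and
agrees with $a$ on $[t_1,1]$, the conjugates $s_i = a^{i-1} b a^{1-i}$
satisfy
\begin{equation} \label{skip}
s_i(t_j) =
\begin{cases}
t_j & \text{if } j < i, \\
t_{j+1} & \text{if } j \geq i.
\end{cases}
\end{equation}

Fix a finite symmetric generating set $\Gamma$ of $F$ and an integer
$L \geq 1$ such that $a$ and $b$ are products of at most $L$ elements of
$\Gamma$. For $u,v \in F$ and finite $A \subseteq F$ we have
\[
|Auv \symdif A| \leq |Auv \symdif Av| + |Av \symdif A|
= |Au \symdif A| + |Av \symdif A|.
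\]
Hence if $A$ is $\varepsilon$-F\o lner and $w$ is a word of length at
most $l$ in $a^{\pm 1}$ and $b^{\pm 1}$, then
\begin{equation} \label{word}
|Aw \symdif A| \leq L l \varepsilon |A|.
\end{equation}

The set $\Nbb$ includes $0$, and all probability spaces are finite.
Two random variables $X$ and $X'$ are \emph{$\eta$-close} if
$|\Pbb(X \in E) - \Pbb(X' \in E)| \leq \eta$ for every set $E$.
They remain $\eta$-close when the same function is applied to both.

\section{F\o lner sets and random sequences} \label{sequences}

In the next definition, a subsequence is given by a fixed, non-random
set of indices.

\begin{defn}
A random sequence $y = (y_1,\ldots,y_N)$ of elements of $\Nbb$ is
\emph{$\eta$-spread} if:
\begin{enumerate}
\item[(i)] any two subsequences of the same length are $\eta$-close;
\item[(ii)] each subsequence of length three is strictly monotone
(increasing or decreasing) with probability at least $1 - \eta$.
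\end{enumerate}
\end{defn}

\begin{lem} \label{start}
If $A \subseteq F$ is $\varepsilon$-F\o lner and $N \geq 3$, then there
is a $3LN^2\varepsilon$-spread sequence of length $N$ whose terms are
always at most $|A|$.
\end{lem}

\begin{proof}
Put $\delta = LN^2\varepsilon$ and $Q = \{h(t_1) : h \in A\}$.
Choose $g \in A$ uniformly at random and set
\[
y_j = |\{q \in Q : q \leq g(t_j)\}| \qquad (1 \leq j \leq N).
\]
Clearly $y_j \leq |A|$.

Given $j_1 < \cdots < j_k$ in $\{1,\ldots,N\}$, list the remaining
elements of $\{1,\ldots,N\}$ as $i_1 < \cdots < i_m$ and let
$w = s_{i_m} \cdots s_{i_1}$. By \eqref{skip}, $w$ acts on the subscripts
of $t_1,t_2,\ldots$ as the increasing map whose range omits exactly
$i_1,\ldots,i_m$. Therefore
\[
\big(g(t_{j_1}),\ldots,g(t_{j_k})\big) =
\big(gw(t_1),\ldots,gw(t_k)\big).
\]
The length of $w$ in $a^{\pm 1}$ and $b^{\pm 1}$ is at most
$\sum_{i=1}^N (2i-1) = N^2$. As $gw$ is uniform on $Aw$, it is
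$\delta$-close to $g$ by \eqref{word}. So the displayed tuple is
$\delta$-close to $(g(t_1),\ldots,g(t_k))$, and any two subsequences of
$y$ of length $k$ are $2\delta$-close.

Since $g(t_1)$ always lies in $Q$, the case $k = 1$ shows that each
$g(t_j)$ lies in $Q$ with probability at least $1-\delta$. Any three of
the points $g(t_1) < \cdots < g(t_N)$ thus all lie in $Q$ with
probability at least $1 - 3\delta$. When they do, the corresponding
terms of $y$ are strictly increasing.
\end{proof}

\section{An operation on random sequences} \label{operation}

\begin{defn}
If $y$ is a sequence in $\Nbb$ of length $2N$, then $\partial y$ is the
sequence in $\Nbb$ of length $N$ given by
\[
(\partial y)_i = \big\lfloor \log_2 |y_{2i} - y_{2i-1}| \big\rfloor,
\]
with $(\partial y)_i = 0$ when $y_{2i} = y_{2i-1}$.
\end{defn}

\begin{lem} \label{step}
If $y$ is $\eta$-spread and has even length, then $\partial y$ is
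$200\eta$-spread.
\end{lem}

\begin{proof}
Each subsequence of $\partial y$ is obtained by applying $\partial$ to a
subsequence of $y$ of twice the length, so (i) is inherited.

For (ii), fix three terms of $\partial y$ and let $z_1,\ldots,z_6$ be the
six terms of $y$ from which they are computed. Let $M$ be the event that
$z_1,\ldots,z_6$ is strictly monotone. It occurs whenever the four
consecutive triples are strictly monotone, so $\Pbb(M) \geq 1 - 4\eta$.
For $1 \leq i < j < k \leq 6$, define the event
\[
U_{i,j,k} = M \cap \big\{ |z_j - z_i| \leq |z_k - z_j| \big\}.
\]
By (i) and the bound on $\Pbb(M)$, the probabilities of any two of these
twenty events differ by at most $5\eta$. On the other hand, monotonicity
gives
\[
U_{i,j,k} \subseteq U_{i,j,6} \supseteq U_{1,5,6}.
\]
The first inclusion holds because $|z_k - z_j| \leq |z_6 - z_j|$ on $M$,
and the second because on $U_{1,5,6}$ we have
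\[
|z_j - z_i| \leq |z_5 - z_1| \leq |z_6 - z_5| \leq |z_6 - z_j|.
\]
It follows that $\Pbb(U_{i,j,k} \symdif U_{1,5,6}) \leq 10\eta$.
Thus, outside an event of probability at most
$4\eta + 19 \cdot 10\eta \leq 200\eta$, the event $M$ occurs and either
all or none of the $U_{i,j,k}$ occur.

Consider such an outcome and write $d_i = |z_{i+1} - z_i| \geq 1$.
If all of the events occur, then $d_1 \leq \cdots \leq d_5$, and
$U_{i,i+2,i+3}$ gives
\[
d_{i+2} \geq d_i + d_{i+1} \geq 2 d_i \qquad (i = 1,3).
\]
If none occurs, then $d_1 > \cdots > d_5$, and the failure of
$U_{i,i+1,i+3}$ gives
\[
d_i > d_{i+1} + d_{i+2} > 2 d_{i+2} \qquad (i = 1,3).
\]
In both cases $\lfloor \log_2 d_1 \rfloor$, $\lfloor \log_2 d_3 \rfloor$,
$\lfloor \log_2 d_5 \rfloor$ is strictly monotone, and these are the
three chosen terms of $\partial y$.
\end{proof}

It remains to iterate the operation.

\begin{proof}[Proof of Theorem \ref{main}]
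Put $C = 30000L$ and let $A$ be $C^{-n}$-F\o lner. We may assume that
$n \geq 1$. Apply Lemma \ref{start} with $N = 3 \cdot 2^n$ to obtain a
random sequence $y$ with terms at most $|A|$. By Lemma \ref{step}, the
sequence $\partial^n y$, which has length three, is $\eta$-spread for
\[
\eta = 200^n \cdot 3L(3 \cdot 2^n)^2 C^{-n} = 27L\,(800/C)^n < 1.
\]
So with positive probability $\partial^n y$ is strictly monotone.

If the terms of a sequence lie between $0$ and $\exp_{k+1}(0)$, then the
terms of its image under $\partial$ lie between $0$ and $\exp_k(0)$.
Hence $|A| \leq \exp_n(0)$ would force $\partial^n y = (0,0,0)$ in every
outcome. We conclude that $|A| > \exp_n(0)$.

Finally, for fixed $p$ and all large $n$ we have $\exp_{n-p}(0) > C^n$,
and so
\[
\Fol_{F,\Gamma}(C^n) \geq \exp_p\big(\exp_{n-p}(0)\big) > \exp_p(C^n).
\qedhere
\]
\end{proof}

\end{document}
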